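\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\DeclareMathOperator{\multi}{multi}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Higher Order Degrees of Transversal Unions]{A Product Formula for Higher Order Degrees of Transversal Unions of Plane Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cogolludo-Agust\'in and Elduque determined when the higher order degrees of a transversal union of two affine plane curves vanish. We give a short proof of their theorem that uses no Fox calculus. The higher order Alexander module of the union is a direct sum of two pieces, and the rank of each piece is read off from the kernel of a projection. This gives one formula that covers every case of the theorem. The same splitting computes the multivariable Alexander polynomial of the union.
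\end{abstract}

\maketitle

\section{Introduction}

Since Zariski (\cite{zariski}), the fundamental group of the complement has been a basic tool in the study of singular plane curves. Libgober (\cite{lib}) showed that part of the information in this group is carried by a more tractable invariant, the Alexander polynomial. Non-commutative refinements of the Alexander polynomial were later developed for knots and $3$-manifolds by Cochran, Orr and Teichner (\cite{COT}), Cochran (\cite{Cochran}) and Harvey (\cite{Harvey}).

Leidy and Maxim (\cite{LM}) adapted these refinements to an affine plane curve $C\subset\mathbb{C}^2$. For each $n\geq 0$ they defined the \emph{higher order degree} $\delta_n(C)$, which may be infinite, and the \emph{higher order rank} $r_n(C)$, which is always finite. They proved that $\delta_n(C)$ is finite if $C$ is irreducible or in general position at infinity. Further finiteness and vanishing results are due to Elduque and Maxim (\cite{EM}).

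Transversal unions are a natural source of vanishing results. Oka (\cite[Theorem 34]{Oka}) proved that the one-variable Alexander polynomial of such a union, in general position at infinity, depends only on the number of irreducible components. For the higher order degrees, Cogolludo-Agust\'in and Elduque obtained the following characterization, with no assumption on the position of the line at infinity.

\begin{theorem}[\cite{CE}, Theorem 1.3]\label{thmMain}
Let $C',C''\subset\mathbb{C}^2$ be plane curves of degrees $m'$ and $m''$ that meet in exactly $m'm''$ distinct points of $\mathbb{C}^2$, and let $C=C'\cup C''$.
\begin{enumerate}
\item For every $n\geq 0$, $\delta_n(C)<\infty$.
\item If the curves $C'$ and $C''$ are both irreducible or both reducible, then $\delta_n(C)=0$ for every $n\geq 0$.
\item Suppose that $C'$ is irreducible and $C''$ is reducible.
\begin{enumerate}
\item If $\delta_0(C')\neq 0$, then $\delta_n(C)=0$ for every $n\geq 1$, while $\delta_0(C)=0$ if and only if $\delta_0(C'')<\infty$.
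\item If $\delta_0(C')=0$, then for every $n\geq 0$ we have $\delta_n(C)=0$ if and only if $\delta_n(C'')<\infty$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The proof in \cite{CE} starts from the Oka--Sakamoto theorem, by which the group of $C$ is the direct product of the groups of $C'$ and $C''$. It then splits into three lemmas. Two of them reduce block matrices of Fox derivatives over a skew Laurent polynomial ring, using presentations adapted to the case at hand. (Our descriptions of \cite{CE}, and the numbering, refer to its arXiv version.)

In this note we start from the same theorem, and replace the three lemmas by one formula whose proof takes a few lines. For any plane curve $C$, put
\[
\varepsilon_n(C):=
\begin{cases}
1 & \text{if $C$ is irreducible, and either $n=0$ or $\delta_0(C)=0$,}\\
0 & \text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{thmFormula}
For $C=C'\cup C''$ as in Theorem~\ref{thmMain} and every $n\geq 0$,
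\begin{equation}\label{eqFormula}
\delta_n(C)=\varepsilon_n(C')\,r_n(C'')+\varepsilon_n(C'')\,r_n(C').
\end{equation}
\end{theorem}

Several ingredients have appeared before. The splitting of the classical Alexander invariant of a product, which is the case $n=0$ of \eqref{eqSplit} below, is in Cohen and Suciu \cite[Proposition 1.8]{CS}; see also \cite[Lemma 2.2]{Suciu}. The splitting of the rational derived series is used in \cite[Lemmas 3.6 and 3.7]{CE} for two special cases in which both curves are irreducible. The matrix reduction in \cite[Lemma 3.7]{CE} uses an isomorphism like the one in our proof, and ends with a corank that equals $r_n(C'')$, so the values in \eqref{eqFormula} are implicit there. Our contribution is the observation that the module structure of the splitting decides all cases at once, which makes the matrices unnecessary.

Section 2 contains the definitions and two known properties of $r_n$. Theorems~\ref{thmFormula} and~\ref{thmMain} are proved in Section 3. In Section 4, which is not needed for those proofs, the same splitting gives the following more precise form of the description of the multivariable Alexander polynomial in \cite[Corollary 1.4]{CE}.

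\begin{corollary}\label{corAP}
Let $C=C'\cup C''$ be as in Theorem~\ref{thmMain}. Up to units, $\Delta_C^{\multi}=1$ if both curves are reducible, and $\Delta_C^{\multi}=(t-1)^{r_0(C'')}$ if $C'$ is irreducible and $t$ is the variable of its meridian.
\end{corollary}

\section{Background on classical and higher order Alexander invariants}

Throughout, a plane curve $C$ is the zero set of a reduced non-constant polynomial $f\in\mathbb{C}[x,y]$, and $s$ is its number of irreducible components. We write $U=\mathbb{C}^2\setminus C$ and $G=\pi_1(U)$. The space $U$ has the homotopy type of a finite complex, and $H_1(U;\Z)\cong\Z^s$ has a basis of meridians, one for each component. The linking number homomorphism $\psi:G\to\Z$ is induced by $f:U\to\mathbb{C}^*$. It sends positive meridians to $1$, so it is onto.

\subsection{The Multivariable Alexander Polynomial}

Let $\Lambda=\Z[H_1(U;\Z)]=\Z[t_1^{\pm1},\ldots,t_s^{\pm1}]$, and fix $u_0\in U$. The polynomial $\Delta_C^{\multi}\in\Lambda$ is the greatest common divisor of the first Fitting ideal of $H_1(U,u_0;\Lambda)$. It is defined up to units.

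\subsection{Higher Order Degrees and Ranks}

A group $\Gamma$ is \emph{poly-torsion-free-abelian} (PTFA) if it has a finite normal series with torsion-free abelian quotients. Subgroups of PTFA groups are PTFA. For such a group, $\Z\Gamma$ is an Ore domain, and its skew field of fractions $\mathcal{K}(\Gamma)$ is flat over it (see \cite[Sections 3 and 4]{Harvey}). The \emph{rank} of a right $\Z\Gamma$-module $M$ is
\[
\rk_\Gamma M:=\dim_{\mathcal{K}(\Gamma)}\left(M\otimes_{\Z\Gamma}\mathcal{K}(\Gamma)\right).
\]
Rank is additive on short exact sequences. It is zero if $M$ is annihilated by a non-zero element of $\Z\Gamma$, since that element is invertible in $\mathcal{K}(\Gamma)$.

The \emph{rational derived series} of $G$ begins with $G_r^{(0)}=G$, and $G_r^{(n+1)}$ consists of the elements of $G_r^{(n)}$ that have finite order in the abelianization of $G_r^{(n)}$. Since $H_1(U;\Z)$ is torsion-free, $G_r^{(1)}=[G,G]$. Set
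\[
\Gamma_n:=G/G_r^{(n+1)},\qquad
\bar\Gamma_n:=\ker(\psi:\Gamma_n\to\Z),\qquad
M_n:=G_r^{(n+1)}/[G_r^{(n+1)},G_r^{(n+1)}].
\]
The groups $\Gamma_n$ and $\bar\Gamma_n$ are PTFA. Conjugation makes $M_n$ a right $\Z\Gamma_n$-module, namely the \emph{$n$-th order Alexander module} $H_1(U;\Z\Gamma_n)$.

\begin{definition}[\cite{LM}, Section 3]
The \emph{$n$-th order degree} and the \emph{$n$-th order rank} of $C$ are
\[
\delta_n(C):=\rk_{\bar\Gamma_n}M_n,\qquad r_n(C):=\rk_{\Gamma_n}M_n.
\]
\end{definition}

Let $\mathbb{K}_n=\mathcal{K}(\bar\Gamma_n)$, and let $R_n=\Z\Gamma_n\otimes_{\Z\bar\Gamma_n}\mathbb{K}_n$ be the localization of $\Z\Gamma_n$ at the non-zero elements of $\Z\bar\Gamma_n$. It is a skew Laurent polynomial ring $\mathbb{K}_n[t^{\pm1}]$, hence a principal ideal domain (\cite[Section 3.2]{LM}). Since $H_1(U;R_n)=M_n\otimes_{\Z\bar\Gamma_n}\mathbb{K}_n$, the definition above agrees with the usual one, $\delta_n(C)=\dim_{\mathbb{K}_n}H_1(U;R_n)$.

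\subsection{Two known properties of $r_n(C)$}

The first statement below is in \cite[Section 3.2]{LM}. The second is a case of \cite[Proposition 2.11]{COT} and \cite[Proposition 3.10]{Cochran}. Neither involves unions of curves, and both also underlie \cite{CE}, the second through the finiteness of $\delta_n$ for irreducible curves. We recall the standard arguments for completeness.

\begin{proposition}\label{propRank}
For every plane curve $C$ and every $n\geq 0$,
\begin{enumerate}
\item[(i)] $\delta_n(C)<\infty$ if and only if $r_n(C)=0$;
\item[(ii)] $r_n(C)\leq s-1$. In particular, $r_n(C)=0$ if $C$ is irreducible.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The finitely generated $R_n$-module $H_1(U;R_n)$ is the direct sum of $R_n^{r_n(C)}$ and finitely many modules $R_n/qR_n$ with $q\neq 0$. Over $\mathbb{K}_n$, each $R_n/qR_n$ has finite dimension and $R_n$ does not.

(ii) We use Strebel's lemma (\cite{Strebel}): if $\Gamma$ is PTFA, a map $\phi$ of free $\Z\Gamma$-modules is injective whenever $\phi\otimes_{\Z\Gamma}\Z$ is. For abelian $\Gamma$ this holds because $\Z\Gamma$ is a commutative domain, and any finite set of columns of $\phi$ has a maximal minor with non-zero augmentation. In general, let $A$ be the smallest non-trivial term of the normal series. Induction on the length of the series, applied to $\Gamma/A$, shows that $\phi\otimes_{\Z A}\Z$ is injective, and the abelian case then applies to $A$.

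Now replace $U$ by a finite complex with one vertex and $e$ edges. Since $b_1(U)=s$, it has $e-s$ two-cells whose boundaries are linearly independent over $\Z$. By the lemma, $\partial_2$ has rank at least $e-s$ with coefficients in $\Z\Gamma_n$. With these coefficients $\partial_1\neq 0$, because $\Gamma_n\neq 1$, so $\ker\partial_1$ has rank $e-1$. Thus $r_n(C)\leq (e-1)-(e-s)=s-1$.
\end{proof}

\section{Higher order degrees of transversal unions}

In this section we prove the product formula and deduce Theorem~\ref{thmMain} from it. Primes and double primes mark the objects attached to $C'$ and $C''$; they never denote commutator subgroups. The geometric input is the following theorem.

\begin{theorem}[Oka--Sakamoto, \cite{OS}]\label{thmOS}
If $C',C''\subset\mathbb{C}^2$ have degrees $m',m''$ and meet in exactly $m'm''$ distinct points of $\mathbb{C}^2$, then the inclusions of $U=U'\cap U''$ in $U'$ and in $U''$ induce an isomorphism $G\cong G'\times G''$.
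\end{theorem}

We also need the group-theoretic meaning of $\varepsilon_n$ (compare \cite[Proposition 5.1]{LM}).

\begin{lemma}\label{lemEps}
For any plane curve $C$, the group $\bar\Gamma_n$ is trivial if and only if $\varepsilon_n(C)=1$.
\end{lemma}

\begin{proof}
The group $\bar\Gamma_n$ maps onto $\bar\Gamma_0\cong\Z^{s-1}$, so it is non-trivial if $C$ is reducible. If $C$ is irreducible, then $\bar\Gamma_n=G_r^{(1)}/G_r^{(n+1)}$, which is trivial for $n=0$. For $n\geq 1$ it is trivial exactly when $G_r^{(1)}=G_r^{(2)}$, because the series is constant once two consecutive terms agree. This equality says that $M_0$ is a torsion group, that is, $\delta_0(C)=\dim_{\mathbb{Q}}(M_0\otimes\mathbb{Q})=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmFormula}]
Identify $G$ with $G'\times G''$ by Theorem~\ref{thmOS}. Since $f=f'f''$, we have $\psi(g',g'')=\psi'(g')+\psi''(g'')$. Both abelianization and passage to the torsion subgroup commute with the direct product of two groups. By induction, $G_r^{(k)}=(G')_r^{(k)}\times(G'')_r^{(k)}$ for all $k$, and therefore
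\begin{equation}\label{eqSplit}
\Gamma_n=\Gamma'_n\times\Gamma''_n,\qquad M_n=M'_n\oplus M''_n,
\end{equation}
where $(g',g'')$ acts on $M'_n$ as $g'$ and on $M''_n$ as $g''$. In particular,
\[
\delta_n(C)=\rk_{\bar\Gamma_n}M''_n+\rk_{\bar\Gamma_n}M'_n.
\]

The group $\bar\Gamma_n=\{(g',g'')\mid\psi'(g')+\psi''(g'')=0\}$ acts on $M''_n$ through the projection
\[
\pi:\bar\Gamma_n\longrightarrow\Gamma''_n,\qquad (g',g'')\longmapsto g''.
\]
This map is onto because $\psi'$ is onto, and its kernel is $\bar\Gamma'_n\times\{1\}$. By Lemma~\ref{lemEps} there are two possibilities.
\begin{itemize}
\item If $\varepsilon_n(C')=1$, then $\pi$ is an isomorphism, so $\rk_{\bar\Gamma_n}M''_n=\rk_{\Gamma''_n}M''_n=r_n(C'')$.
\item If $\varepsilon_n(C')=0$, then $\ker\pi$ contains some $g\neq 1$. The non-zero element $g-1\in\Z\bar\Gamma_n$ annihilates $M''_n$, so $\rk_{\bar\Gamma_n}M''_n=0$.
\end{itemize}
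Hence $\rk_{\bar\Gamma_n}M''_n=\varepsilon_n(C')\,r_n(C'')$. By symmetry, $\rk_{\bar\Gamma_n}M'_n=\varepsilon_n(C'')\,r_n(C')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
We read each statement off \eqref{eqFormula}, using Proposition~\ref{propRank}.

(1) The ranks $r_n(C')$ and $r_n(C'')$ are finite.

(2) If both curves are irreducible, then $r_n(C')=r_n(C'')=0$. If both are reducible, then $\varepsilon_n(C')=\varepsilon_n(C'')=0$.

(3) Here $\varepsilon_n(C'')=0$, so $\delta_n(C)=\varepsilon_n(C')\,r_n(C'')$. If $\delta_0(C')\neq 0$ and $n\geq 1$, then $\varepsilon_n(C')=0$ and $\delta_n(C)=0$. If $n=0$ or $\delta_0(C')=0$, then $\delta_n(C)=r_n(C'')$, which vanishes if and only if $\delta_n(C'')<\infty$. This proves (a) and (b).
\end{proof}

\begin{example}
In case (3) the proof gives $\delta_n(C)\leq s''-1$, and this bound is attained. Let $C''$ consist of $k\geq 2$ horizontal lines $y=c_j$ with $c_j\neq 0$. Then $U''$ is homotopy equivalent to a wedge of $k$ circles, so $r_n(C'')=k-1$ for all $n$. If $C'$ is a vertical line, \eqref{eqFormula} gives $\delta_n(C)=k-1$ for all $n$. If $C'$ is the cubic $y^2=x^3$, for which $\delta_0(C')=2$ (\cite[Section 3.2]{LM}), it gives $\delta_0(C)=k-1$ and $\delta_n(C)=0$ for $n\geq 1$. This recovers \cite[Example 3.9]{CE}.
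\end{example}

\section{Consequences for the multivariable Alexander polynomial}

We first recall how $\Delta_C^{\multi}$ is obtained from the module $M_0$ over $\Lambda=\Z\Gamma_0$. Let $I\subset\Lambda$ be the augmentation ideal. The pair $(U,u_0)$ gives an exact sequence
\[
0\longrightarrow M_0\longrightarrow H_1(U,u_0;\Lambda)\longrightarrow I\longrightarrow 0.
\]
For a prime element $p\in\Lambda$, the localization $\Lambda_{(p)}$ is a discrete valuation ring, so $I_{(p)}$ is free of rank one and the localized sequence splits. The first Fitting ideal of $H_1(U,u_0;\Lambda)_{(p)}$ is therefore the zeroth Fitting ideal of $(M_0)_{(p)}$. It follows that the multiplicity of $p$ in $\Delta_C^{\multi}$ is the length of $(M_0)_{(p)}$.

\begin{proof}[Proof of Corollary~\ref{corAP}]
By \eqref{eqSplit}, $M_0=M'_0\oplus M''_0$, and $M''_0$ is annihilated by $t_i-1$ for each variable $t_i$ belonging to a component of $C'$. So $(M''_0)_{(p)}=0$ unless $p$ divides all of these elements. That happens only if $C'$ is irreducible, with variable $t$, and $(p)=(t-1)$. In this case $(M''_0)_{(p)}=M''_0\otimes_{\Z\Gamma''_0}\mathcal{K}(\Gamma''_0)$ is a vector space of dimension $r_0(C'')$ over the residue field $\mathcal{K}(\Gamma''_0)$ of $\Lambda_{(p)}$.

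Thus $M''_0$ contributes the factor $(t-1)^{r_0(C'')}$ to $\Delta_C^{\multi}$ if $C'$ is irreducible, and the factor $1$ otherwise. The symmetric statement holds for $M'_0$. Since $r_0(C')=0$ for irreducible $C'$, the result follows.
\end{proof}

The curves with $r_0\neq 0$, equivalently $\delta_0=\infty$, are described by their equations in \cite[Lemma 4.4]{CE}. That description is independent of Theorem~\ref{thmMain}, and we neither use it nor reprove it.

\end{document}
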